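\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{corollary}[theo]{Corollary}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\id}{\mathrm{id}}

\title{Limit laws for Wasserstein variations in dimension up to three,\\ with an application to the fit of deformation models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Wasserstein variation of several distributions, minimized over a class of warping functions, measures their distance to a deformation model. We find the null limit law of its empirical version in dimensions two and three. The result holds for any number of samples, for any Lipschitz error density bounded away from zero on a bounded convex domain, and with estimated warping parameters. It yields a central limit theorem for these parameters and a goodness-of-fit test with exact asymptotic level. As special cases we obtain the null limit laws of the one-sample and two-sample quadratic transportation costs for such densities. For nonparametric classes, we prove the central limit theorem of del Barrio, Gordaliza, Lescornel and Loubes on the line without assuming densities, and extend it to compact convex supports in dimension at most three.
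\end{abstract}

\section{Introduction}

Samples that describe the same phenomenon are often recorded under different conditions. Their distributions then agree only after a correction, such as a shift, a change of scale, a rotation or a nonlinear warping. Before pooling the corrected samples, one would like to check that a correction of the proposed type exists.

Del Barrio, Gordaliza, Lescornel and Loubes \cite{BGLL} based this check on the minimal alignment cost, the smallest Wasserstein variation that can be reached by warping the distributions within a given class. They proved two limit theorems for its empirical version. The first \cite[Theorem 4]{BGLL} has rate $\sqrt n$ and covers nonparametric classes. Its limit degenerates when the model is true. The second \cite[Theorem 6]{BGLL} gives the limit in that case, at rate $n$, for parametric classes. Both rely on strong approximations of quantile processes, so they are confined to smooth distributions on the line.

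The theory at rate $\sqrt n$ has since been developed in higher dimension. Del Barrio and Loubes \cite{BL} obtained Gaussian fluctuations of the transportation cost around its mean. Hundrieser et al.\ \cite{HKMS,HMWM} obtained limits centered at the population value for two compactly supported measures in low dimension, including costs minimized over a parameter. Limit theorems for potentials and their functionals, when one of the two measures is known, are given in \cite{GMS,Kono}.

Much less is known under the null hypothesis. Outside the line and discrete spaces \cite{SM}, the limit law of the quadratic cost between samples from one distribution is listed as an open problem in \cite[Section 7, Problem 3]{Survey}. Ledoux \cite{Led} found the limit for heat-smoothed empirical measures of the volume on a closed manifold of dimension at most three. Feng and Mordant \cite{FM} recently removed the smoothing for one sample from the uniform law on the flat torus, compared with that law, in dimensions two to four. Feng \cite{Feng} treats the same model in higher dimension. To our knowledge, no such result is available for a nonuniform density, a domain with boundary, two or more samples, or estimated parameters. The deformation model involves all four.

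Our main results, Theorems \ref{th:null} and \ref{th:param}, cover these four features in dimensions two and three. They extend the second theorem of \cite{BGLL} to multivariate data, and Corollary \ref{cor:test} turns them into a test. We also strengthen the first theorem of \cite{BGLL}. Theorem \ref{th:clt} contains it, removes all its assumptions on densities, and includes a multivariate version. We do not treat the null hypothesis for $d\ge4$ or for unbounded supports.

The form of the null limit is predicted by the linearization of the Monge--Amp\`ere equation used in \cite{CLPS,AST}. As in \cite{FM}, we differentiate the cost with respect to one observation and integrate by parts. The proof in \cite{FM} continues with Hoeffding decompositions, translation invariance and displacement estimates on the torus. We use instead a martingale and exchangeability argument, together with a deterministic fourth moment bound for multimarginal optimal plans that holds up to the boundary.

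The plan of the paper is the following. Section \ref{sec:2} fixes the notation. Section \ref{sec:3} deals with the variation of samples from a common law. Sections \ref{sec:4} and \ref{sec:5} treat nonparametric and semiparametric deformation models. All proofs are in the Appendix.

\section{Wasserstein variation and minimal alignment cost}\label{sec:2}

Fix $J\ge2$. We write $\nu h=\int h\,d\nu$, $T_\#\nu$ for the image of $\nu$ under $T$, and $\rightsquigarrow$ for convergence in distribution. For objects $a_1,\dots,a_J$ we set $\bar a=J^{-1}\sum_ja_j$ and $\tilde a_j=a_j-\bar a$. For $x=(x_1,\dots,x_J)\in(\R^d)^J$, let
\[
c(x)=\frac1J\sum_{j=1}^J|x_j-\bar x|^2=\frac1{J^2}\sum_{j<l}|x_j-x_l|^2 .
\]
The Wasserstein variation $V(\nu)$ of probabilities $\nu=(\nu_1,\dots,\nu_J)$ with finite second moments is given by
\begin{equation}\label{eq:V}
V^2(\nu)=\inf_\eta\frac1J\sum_{j=1}^JW_2^2(\nu_j,\eta)=\min_{\pi\in\Pi(\nu)}\int c\,d\pi ,
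\end{equation}
where $\Pi(\nu)$ is the set of probabilities with marginals $\nu_1,\dots,\nu_J$; see \cite{AC,BGLL}. For $J=2$ we have $V^2=W_2^2/4$. The triangle inequality gives
\begin{equation}\label{eq:lip}
|V(\nu)-V(\nu')|\le\max_jW_2(\nu_j,\nu_j').
\end{equation}
Given maps $\varphi=(\varphi_1,\dots,\varphi_J)$, we write $\varphi_\#\nu=(\varphi_{j\#}\nu_j)_j$ and $c_\varphi(x)=c\{\varphi_1(x_1),\dots,\varphi_J(x_J)\}$. Every coupling of the images lifts to a coupling of the $\nu_j$, so $V^2(\varphi_\#\nu)=\min_{\pi\in\Pi(\nu)}\int c_\varphi\,d\pi$.

We observe $J$ independent samples $X_{1,j},\dots,X_{n,j}$ with laws $\mu_j$ and empirical measures $\mu_{n,j}$. Let $\cG$ be a set of $J$-tuples of warping functions. The deformation model states that the laws $\varphi^*_{j\#}\mu_j$ coincide for some $\varphi^*\in\cG$. Put
\[
U(\varphi)=V^2\{\varphi_\#(\mu_1,\dots,\mu_J)\},\qquad U_n(\varphi)=V^2\{\varphi_\#(\mu_{n,1},\dots,\mu_{n,J})\}.
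\]
The minimal alignment cost and its empirical version are $A(\cG)=\inf_\cG U$ and $A_n(\cG)=\inf_\cG U_n$.

\section{Fluctuations of Wasserstein variations}\label{sec:3}

In this section there is no warping and all samples have the same law $\mu$. We assume that
\begin{equation}\label{hyp:mu}
\begin{gathered}
d\in\{2,3\},\quad \Omega\subset\R^d\text{ is open, bounded and convex},\quad \mu(\Omega)=1,\\
\mu\text{ has a density }\rho\text{ that is Lipschitz and bounded away from zero on }\Omega .
\end{gathered}
\end{equation}
No smoothness of the boundary is required, so cubes are allowed.

Our first result is deterministic. If each $\nu_j$ is obtained from $\mu$ by moving mass a distance at most $\delta$, then an optimal plan clearly satisfies $\int c\,d\pi\le\delta^2$. We need the corresponding bound for the next moment, which the plan does not minimize.

\begin{theo}\label{th:L4}
Assume \eqref{hyp:mu}. Let $\nu_j=T_{j\#}\mu$, where $T_j:\Omega\to\Ob$ is measurable and $|T_j(y)-y|\le\delta$ for all $y$. Then every minimizer $\pi$ in \eqref{eq:V} satisfies
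\[
\int\max_{j,l}|x_j-x_l|^4\,d\pi(x)\le C\delta^4,
\]
where $C$ depends only on $\mu$ and $J$.
\end{theo}

For two marginals, related displacement bounds come from the large-scale regularity theory of \cite{GHO}; see also \cite{GKT}. Our proof works with the dual potentials, which lets us handle several marginals and the boundary at once.

Let $L=-\rho^{-1}\operatorname{div}(\rho\nabla\,\cdot\,)$ with Neumann boundary conditions. This is the operator in $L^2(\mu)$ associated with the form $\int|\nabla h|^2d\mu$ on $H^1(\Omega)$. Let $0<\lambda_1\le\lambda_2\le\cdots$ be its nonzero eigenvalues, with orthonormal eigenfunctions $e_k$. By the min-max principle and Weyl's law, $\lambda_k$ is of order $k^{2/d}$, so $\sum_k\lambda_k^{-2}<\infty$.

Let $\G_1,\dots,\G_J$ be independent $\mu$-Brownian bridges, that is, centered Gaussian processes on $L^2(\mu)$ with covariance $\mu(fg)-\mu f\,\mu g$. The series
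\[
\chi=\frac1J\sum_{k\ge1}\frac1{\lambda_k}\bigg\{\sum_{j=1}^J\tilde\G_j(e_k)^2-(J-1)\bigg\}
\]
converges in $L^2$, since the terms in braces are independent centered $\chi^2_{J-1}$ variables.

Let $\varepsilon_{i,j}$ be iid with law $\mu$, and let $\nu_{n,j}$ be the empirical measure of $\varepsilon_{1,j},\dots,\varepsilon_{n,j}$. Set
\[
S_n=nV^2(\nu_{n,1},\dots,\nu_{n,J}),\qquad b_n=\E S_n,\qquad
Q_{n,K}=\frac nJ\sum_{k\le K}\frac1{\lambda_k}\sum_{j=1}^J(\tilde\nu_{n,j}e_k)^2 .
\]

\begin{theo}\label{th:null}
Under \eqref{hyp:mu}, there is a constant $C$ such that, for every $K$,
\begin{equation}\label{eq:main}
\limsup_{n\to\infty}\Var(S_n-Q_{n,K})\le C\sum_{k>K}\lambda_k^{-2}.
\end{equation}
Consequently,
\[
S_n-b_n\rightsquigarrow\chi,\qquad \Var S_n\to\frac{2(J-1)}{J^2}\sum_{k\ge1}\lambda_k^{-2}.
\]
Furthermore, $n\{W_2^2(\nu_{n,1},\mu)-\E W_2^2(\nu_{n,1},\mu)\}\rightsquigarrow\sum_k\{\G_1(e_k)^2-1\}/\lambda_k$.
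\end{theo}

For $J=2$ we obtain the limit law of the quadratic bipartite matching problem:
\[
\min_\sigma\sum_{i=1}^n|\varepsilon_{i,1}-\varepsilon_{\sigma(i),2}|^2-4b_n\rightsquigarrow2\sum_{k\ge1}\frac{\G_1(e_k)^2-1}{\lambda_k},
\]
where $\sigma$ runs over the permutations of $\{1,\dots,n\}$. The centering cannot be dropped. For two uniform samples on a cube, $b_n$ is of order $\log n$ when $d=2$ and $n^{1/3}$ when $d=3$; see \cite{AKT,AST}. For $d\ge4$ the series defining $\chi$ diverges.

\section{Central limit theorem for nonparametric deformation models}\label{sec:4}

Let $\cX_j$ be the support of $\mu_j$, and let $\cG_j$ be the set of $j$th components of elements of $\cG$, viewed as maps from $\cX_j$ to $\R^d$. We assume that
\begin{equation}\label{hyp:G}
\begin{gathered}
\text{each }\cX_j\text{ is convex with nonempty interior},\quad \cG\text{ is compact for locally uniform convergence},\\
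\text{each }\cG_j\text{ is uniformly Lipschitz on bounded sets}.
\end{gathered}
\end{equation}
We also need one of two further conditions. On the line, with $F_j$ the distribution function of $\mu_j$, the condition is
\begin{equation}\label{hyp:line}
d=1,\quad\text{the maps in }\cG_j\text{ are nondecreasing},\quad
\int_0^1\frac{\sup_{\varphi_j\in\cG_j}\varphi_j^2\{F_j^{-1}(t)\}}{\sqrt{t(1-t)}}\,dt<\infty .
\end{equation}
The alternative, with $N(\epsilon,\cG_j)$ the covering number in the uniform norm, is
\begin{equation}\label{hyp:compact}
d\le3,\quad \cX_j\text{ is compact},\quad\int_0^1\sqrt{\log N(\epsilon,\cG_j)}\,d\epsilon<\infty .
\end{equation}

Under \eqref{hyp:line}, let $F_B^{-1}(\varphi)=J^{-1}\sum_j\varphi_j\circ F_j^{-1}$, take independent standard Brownian bridges $B_j$, and set
\begin{equation}\label{eq:Z}
Z(\varphi)=\frac2J\sum_{j=1}^J\int_{\{0<F_j<1\}}(B_j\circ F_j)\,\{\varphi_j-F_B^{-1}(\varphi)\circ F_j\}\,\varphi_j'\,dy .
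\end{equation}
Under \eqref{hyp:compact}, set $Z(\varphi)=\sum_j\G_{\mu_j}(f_j^\varphi)$. Here the $\G_{\mu_j}$ are independent $\mu_j$-Brownian bridges, and $(f_j^\varphi)_j$ are dual potentials for the cost $c_\varphi$ and the marginals $\mu_j$. We show in the proof that they are unique up to constants.

\begin{theo}\label{th:clt}
Assume \eqref{hyp:G}, and assume either \eqref{hyp:line} for all $j$ or \eqref{hyp:compact} for all $j$. Then $\sqrt n(U_n-U)\rightsquigarrow Z$ in the space of continuous functions on $\cG$. With $\Gamma$ the set of minimizers of $U$,
\[
\sqrt n\,\{A_n(\cG)-A(\cG)\}\rightsquigarrow\min_{\varphi\in\Gamma}Z(\varphi).
\]
\end{theo}

The case \eqref{hyp:line} contains \cite[Theorem 4]{BGLL}. Indeed, the compactness assumed there implies that in \eqref{hyp:G}, and by H\"older's inequality an envelope with a moment of order $r>4$ makes the integral in \eqref{hyp:line} finite. That theorem also requires positive $C^1$ densities subject to two tail conditions. Here the $\mu_j$ may be singular or have atoms. Even without warping, the population-centered results for unbounded supports in \cite{BFK} and \cite[Theorem 2.2]{Survey} assume regular densities. The case \eqref{hyp:compact} is a multimarginal version of results in \cite{HMWM}, and we prove it by the duality method of \cite{HKMS,HMWM}.

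If the deformation model holds, the limit in Theorem \ref{th:clt} is zero. We turn to that case now.

\section{Testing semiparametric deformation models in dimensions two and three}\label{sec:5}

Let $\cG=\{(\varphi_{1,\theta},\dots,\varphi_{J,\theta}):\theta\in\Theta\}$, where $\Theta\subset\R^p$ is compact and the maps are invertible. We write $U(\theta)$, $U_n(\theta)$, $A(\Theta)$ and $A_n(\Theta)$, and let $\hat\theta_n$ be a measurable minimizer of $U_n$. Under the model, the errors $\varepsilon_{i,j}=\varphi_{j,\theta^*}(X_{i,j})$ are iid with an unknown law $\mu$. Put $\psi_j(\theta,x)=\varphi_{j,\theta}\{\varphi_{j,\theta^*}^{-1}(x)\}$. We assume that
\begin{equation}\label{hyp:param}
\begin{gathered}
\theta^*\text{ is interior to }\Theta\text{ and is the only zero of }U,\\
\text{each }\psi_j\text{ is }C^2\text{ on a neighborhood of }\Theta\times\Ob .
\end{gathered}
\end{equation}

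Let $\xi_j=\partial_\theta\psi_j(\theta^*,\cdot)$, a $d\times p$ matrix whose columns are vector fields on $\Omega$. Let $P$ be the orthogonal projection of $L^2(\mu;\R^d)$ onto $\{\nabla h:h\in H^1(\Omega)\}$. Define $g_j:\Omega\to\R^p$, up to a constant, by $\nabla g_j=P\xi_j$ column by column, and set
\[
\Sigma=\frac1J\sum_{j=1}^J\int(\nabla\tilde g_j)^\top\nabla\tilde g_j\,d\mu,\qquad Y=\frac1J\sum_{j=1}^J\G_j(\tilde g_j).
\]
The bridges $\G_j$ are those used in the definition of $\chi$. Our last assumption is that
\begin{equation}\label{hyp:g}
\text{each }\nabla g_j\text{ is Lipschitz and }\Sigma\text{ is invertible}.
\end{equation}

\begin{theo}\label{th:param}
Suppose that the deformation model holds, together with \eqref{hyp:mu}, \eqref{hyp:param} and \eqref{hyp:g}. Then, jointly and with the same $b_n$ as in Theorem \ref{th:null},
\[
\sqrt n\,(\hat\theta_n-\theta^*)\rightsquigarrow-\Sigma^{-1}Y,\qquad nA_n(\Theta)-b_n\rightsquigarrow\chi-Y^\top\Sigma^{-1}Y .
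\]
\end{theo}

Some comments are in order. The estimator has the parametric rate although the empirical measures converge more slowly in $W_2$. The projection $P$ is invisible on the line, where every vector field is a gradient. In higher dimension it discards the part of an infinitesimal deformation that preserves $\mu$, and this matters already for rotations.

The Lipschitz condition in \eqref{hyp:g} is automatic when the columns of $\xi_j$ are gradients, as for translations, dilations and coordinatewise warpings. By Schauder theory it also holds for arbitrary deformations when $\partial\Omega$, $\rho$ and $\xi_j$ are smooth. As in \cite{BGLL}, one can take a sample as a reference, leaving it unwarped, to make $\theta^*$ identifiable. Then $\Sigma$ is invertible unless $P\xi_js=0$ for all $j$ and some $s\ne0$.

To obtain a test we must deal with $b_n$, which diverges and depends on $\mu$. A resampling scheme that mimics samples of size $m_n=o(n)$ involves $b_{m_n}$ instead of $b_n$. We therefore cancel the centering first, by comparing the variation between samples with the variation within samples.

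Take $J$ disjoint blocks of size $N=\lfloor n/J\rfloor$ from each sample. Let $A^{(l)}$ be the minimal alignment cost of the $l$th blocks of the $J$ samples. Let $V^{(j)}$ be the variation of the $J$ blocks of sample $j$, all warped by $\varphi_{j,\hat\theta_n}$. The test statistic is
\[
\cT_n=\frac NJ\bigg\{\sum_{l=1}^JA^{(l)}-\sum_{j=1}^J(V^{(j)})^2\bigg\}.
\]
We calibrate it by subsampling \cite{PR}. Form $\lfloor n/m_n\rfloor$ disjoint groups, each with $m_n$ observations from every sample. Compute $\cT_{m_n}$ from each group alone, and let $\hat c_n(1-\alpha)$ be the empirical quantile of order $1-\alpha$ of these values.

\begin{corollary}\label{cor:test}
Let $\alpha\in(0,1)$, $m_n\to\infty$ and $m_n/n\to0$. Under the assumptions of Theorem \ref{th:param},
\[
\Pr\{\cT_n>\hat c_n(1-\alpha)\}\to\alpha .
\]
If instead $A(\Theta)>0$, the $\mu_j$ have compact supports and $\varphi_{j,\theta}(x)$ is continuous in $(\theta,x)$, then this probability tends to $1$.
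\end{corollary}

\section*{Appendix}
\subsection*{A. Proofs for Section \ref{sec:3}}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Here $C$ denotes constants depending only on $\mu$ and $J$, $\|\cdot\|_q$ is the norm of $L^q(\mu)$, and $\cM$ is the Hardy--Littlewood maximal operator on $\R^d$. We may suppose that $0<\delta\le\operatorname{diam}\Omega$. By convexity, $\mu\{B(y,r)\}\ge r^d/C$ for $y\in\Ob$ and $r\le\operatorname{diam}\Omega$.

We use two facts about bounded convex domains. First, a weak solution of the Neumann problem for the Laplacian with right-hand side in $L^2$ belongs to $H^2$, with the corresponding bound \cite[Theorem 3.2.1.3]{Gri}. Second, the orthogonal projection onto gradients, for Lebesgue measure, is bounded in $L^q$ for $1<q<\infty$ \cite[Theorem 1.3]{GS}. They imply
\begin{equation}\label{eq:elliptic}
\|L^{-1}g\|_{H^2}\le C\|g\|_2\quad\text{if }\mu g=0,\qquad\qquad\|PG\|_4\le C\|G\|_4 .
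\end{equation}
Indeed, $h=L^{-1}g$ solves $-\Delta h=g+\nabla\log\rho\cdot\nabla h$. If $\nabla u=PG$ and $\mu u=0$, then $\nabla(\rho u)$ is the unweighted projection of $\rho G+u\nabla\rho$, and $\|u\|_4\le C\|\nabla u\|_2\le C\|G\|_2$. Note that the $e_k$ are continuous on $\Ob$, since they belong to $H^2$.

We also use Kantorovich duality \cite{Kel}. For a continuous cost and marginals on compact sets, there are continuous functions $f_j$ on these sets such that $\sum_jf_j(x_j)$ is at most the cost, with equality on the support of every optimal plan. They can be chosen so that each $f_j(x_j)$ is the minimum, over the other variables, of the cost minus $\sum_{l\ne j}f_l(x_l)$. We call such functions \emph{potentials}.

To evaluate Sobolev functions on discrete measures we smooth them. Let $\mathcal E$ be Stein's extension operator, which is bounded from $W^{k,q}(\Omega)$ to $W^{k,q}(\R^d)$ for all $k\ge0$ and $q\ge1$ \cite[Chapter VI]{Stein}. Let $\eta_\delta$ be a standard mollifier supported in $B(0,\delta)$, and set $h^\delta=\mu h+\eta_\delta*\mathcal E(h-\mu h)$. This is linear in $h$.

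\begin{lem}\label{lem:smooth}
Let $u\in W^{1,4}(\Omega)$ and $h\in H^2(\Omega)$.
\begin{enumerate}
\item[(i)] We have $\|u^\delta-u\|_4\le C\delta\|\nabla u\|_4$, $\|h^\delta\|_2\le C\|h\|_2$, $\|h^\delta-h\|_{H^1}\le C\delta\|h\|_{H^2}$ and $\sup|\nabla h^\delta|\le C\delta^{-1/2}\|h\|_{H^2}$.
\item[(ii)] There are functions $\Lambda_1,\Lambda_2\ge0$ such that, for all $y,z\in\R^d$,
\begin{align*}
|u^\delta(z)-u^\delta(y)|&\le|z-y|\{\Lambda_1(y)+\Lambda_1(z)\},\\
|\nabla h^\delta(z)-\nabla h^\delta(y)|&\le|z-y|\{\Lambda_2(y)+\Lambda_2(z)\},\\
|h^\delta(z)-h^\delta(y)-\nabla h^\delta(y)\cdot(z-y)|&\le|z-y|^2\{\Lambda_2(y)+\Lambda_2(z)\}.
\end{align*}
They satisfy $\|\Lambda_1\circ T\|_4\le C\|\nabla u\|_4$ and $\|\Lambda_2\circ T\|_2\le C\|h\|_{H^2}$ for every measurable $T$ with $|T-\id|\le\delta$.
\end{enumerate}
\end{lem}

\noindent\textit{Proof.}
Part (i) consists of standard properties of mollifiers and Poincar\'e's inequality. The last bound uses $H^1(\R^d)\subset L^6(\R^d)$ and $\|\eta_\delta\|_{L^{6/5}(\R^d)}\le C\delta^{-1/2}$.

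The three inequalities in (ii) hold with $\Lambda_1=C\cM|\nabla u^\delta|$ and $\Lambda_2=C\cM|\nabla^2h^\delta|$; they are the pointwise inequalities of \cite{BH}. For instance, with $r=|z-y|$, the first order Taylor polynomials of $h^\delta$ at $y$ and at $z$ differ from $h^\delta$, on average over $B(z,r)$, by at most $Cr^2\cM|\nabla^2h^\delta|(y)$ and $Cr^2\cM|\nabla^2h^\delta|(z)$. Their difference is affine, so its average is its value at $z$.

Finally, if $g\ge0$ and $|z-y|\le\delta$, the average of $\eta_\delta*g$ over $B(z,r)$ is at most $C$ times the average of $g$ over $B(y,3\max(r,\delta))$. Hence $\cM(\eta_\delta*g)\circ T\le C\cM g$, and the maximal theorem gives the bounds on the norms. \hfill$\Box$

\bigskip\noindent\textbf{Proof of Theorem \ref{th:L4}.}
Let $\gamma=(J-1)/J$. For $x\in\Ob^J$ put
\[
D(x)=\max_{j,l}|x_j-x_l|,\qquad s_j(x)=\frac1{J-1}\sum_{l\ne j}x_l\in\Ob,\qquad v_j(x)=x_j-\bar x=\gamma\{x_j-s_j(x)\}.
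\]
Then $D^2/2\le Jc\le JD^2$. Set
\[
I=\delta^4+\int D^4d\pi,\qquad\beta=\delta^{1/4}I^{3/16},
\]
so that $\delta\le\beta\le I^{1/4}$. We will show that $I\le C\beta^2I^{1/2}=C\delta^{1/2}I^{7/8}$, which proves the theorem.

Let $f_j$ be potentials on $\Ob$ for the cost $Jc$, and let $\cC=\{x\in\Ob^J:\sum_jf_j(x_j)=Jc(x)\}$. This compact set contains the support of $\pi$, and each of its coordinate projections is all of $\Ob$. The function $Jc-\gamma|x_j-s_j|^2$ does not depend on $x_j$. Hence $f_j=\gamma(|\cdot|^2-2w_j)$ with $w_j$ convex and Lipschitz, and $s_j(x)$ is a subgradient of $w_j$ at $x_j$ whenever $x\in\cC$. In particular,
\begin{equation}\label{eq:mono}
(x_j'-x_j)\cdot\{s_j(x')-s_j(x)\}\ge0,\qquad x,x'\in\cC .
\end{equation}
Also, $\nabla f_j(x_j)=2v_j(x)$ if $x\in\cC$ and $f_j$ is differentiable at $x_j\in\Omega$.

For $0<\kappa\le1/2$ define the $\kappa$-Lipschitz function
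\[
\omega_\kappa(y)=\max\Big[\delta,\ \max_{x\in\cC}\{D(x)-\kappa|y-\bar x|\}\Big],
\]
and let $\omega=\omega_{1/2}$. For $x\in\cC$ and every $j$ we have $D(x)\le2\omega_\kappa(x_j)$. Thus $|\nabla f_j|\le4\omega$ almost everywhere, and
\begin{equation}\label{eq:fLip}
|f_j(z)-f_j(y)|\le4|z-y|\{\omega(y)+|z-y|\},\qquad y,z\in\Ob .
\end{equation}
Constants that depend on $\kappa$ are written $C_\kappa$.

\medskip\noindent\emph{Step 1: $\|\omega_\kappa\|_4^4\le C_\kappa I$.}
As in \cite{BJR}, one long displacement forces many others. Let
\[
m_j(y)=\min\{D(x):x\in\cC,\ x_j=T_j(y)\}
\]
for $y\in\Omega$, and $m_j=0$ outside $\Omega$. Then $\|m_j\|_4^4\le\int D^4d\pi$.

Take $x\in\cC$ with $D(x)\ge64\delta$, and choose $j$ such that $\ell=|s_j(x)-x_j|\ge D(x)/2$. Let $y_1=x_j+\{s_j(x)-x_j\}/8\in\Ob$. Suppose that $x'\in\cC$ and $|x_j'-y_1|\le\ell/16$. Then $z=x_j'-x_j$ satisfies $|z|\le3\ell/16$ and $z\cdot\{s_j(x)-x_j\}\ge\ell^2/16$. By \eqref{eq:mono},
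\[
|z|\,D(x')\ge z\cdot\{s_j(x')-x_j'\}\ge z\cdot\{s_j(x)-x_j\}-|z|^2\ge7\ell^2/256 ,
\]
so $D(x')\ge D(x)/14$. Since $\delta\le\ell/32$, it follows that $m_j\ge D(x)/14$ on $\Omega\cap B(y_1,\ell/32)$.

Now let $\omega_\kappa(y)>64\delta$, and apply this to a point $x$ attaining the maximum in $\omega_\kappa(y)$. We have $\omega_\kappa(y)\le D(x)$ and $|y-\bar x|\le D(x)/\kappa$, hence $B(y_1,\ell/32)\subset B(y,2D(x)/\kappa)$. Therefore $\omega_\kappa\le64\delta+C_\kappa\sum_j\cM m_j$ everywhere. The maximal theorem completes the step.

\medskip\noindent\emph{Step 2: the discretization error.}
Let $\hat v_j(z)$ be the conditional mean of $v_j$ under $\pi$ given $x_j=z$, and let $\Delta_j=2\hat v_j\circ T_j-\nabla f_j$. Clearly $|\Delta_j|\le C\omega$ almost everywhere. We claim that
\begin{equation}\label{eq:Delta}
\|\Delta_j\|_4\le C\beta .
\end{equation}
The proof rests on an integral bound for the oscillation of a subdifferential, of the kind used in \cite{CDM}.

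Fix $y_0\in\Ob$ and put $r=\omega(y_0)\ge\delta$. If $x\in\cC$ and $|x_j-y_0|\le2r$, then $|s_j(x)-y_0|\le6r$. Let $w$ be the supremum, over these $x$, of the affine functions $y\mapsto w_j(x_j)+s_j(x)\cdot(y-x_j)-y_0\cdot y$. It is convex and $6r$-Lipschitz on $\R^d$, and $s_j(x)-y_0\in\partial w(x_j)$ for these $x$. Hence, for almost every $y\in\Omega\cap B(y_0,r)$,
\[
|\Delta_j(y)|\le2\delta+2\operatorname{osc}(y),\qquad\operatorname{osc}(y)=\sup\{|\sigma-\nabla w(y)|:\sigma\in\partial w(z),\ |z-y|\le\delta\}.
\]
The function $z\mapsto w(y+z)-w(y)-\nabla w(y)\cdot z$ is convex and nonnegative, so its supremum over $B(0,2\delta)$ is at least $\delta\operatorname{osc}(y)$. This ball lies in the convex hull of the points $\pm z_i$, where $z_i$ is $2\sqrt d\,\delta$ times the $i$th basis vector. Therefore
\[
\delta\operatorname{osc}(y)\le\sum_{i=1}^d\{w(y+z_i)-2w(y)+w(y-z_i)\}.
\]
Along any segment parallel to $z_i$, the integral of the $i$th term telescopes and is at most $12r|z_i|^2$. By Fubini's theorem, $\int_{B(y_0,r)}|\Delta_j|\,d\mu\le C\delta r^d$.

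By Vitali's lemma we can cover $\Ob$ by balls $B(y_i,r_i)$, with $y_i\in\Ob$ and $r_i=\omega(y_i)$, such that the balls $B(y_i,r_i/5)$ are disjoint. On $B(y_i,r_i)$ we have $r_i/2\le\omega\le3r_i/2$. Thus, by Step 1,
\[
\|\Delta_j\|_4^4\le C\delta\sum_ir_i^{3+d}\le C\delta\int\omega^3d\mu\le C\delta I^{3/4},
\]
which is \eqref{eq:Delta}.

\medskip\noindent\emph{Step 3: splitting the potentials.}
We test the plan against solutions of the Neumann problem, as is done in \cite{GMS} for two marginals of which one is smooth. Let $h\in H^2(\Omega)$. Since $v_j=J^{-1}\sum_l(x_j-x_l)$, Lemma \ref{lem:smooth}(ii) and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:weak}
\bigg|\int v_j(x)\cdot\nabla h^\delta(x_j)\,d\pi(x)-\tilde\nu_jh^\delta\bigg|\le CI^{1/2}\|h\|_{H^2}.
\end{equation}
The integral equals $\int(\hat v_j\cdot\nabla h^\delta)\circ T_j\,d\mu$, and $\|\hat v_j\circ T_j\|_2\le I^{1/4}$. The same lemma gives
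\[
\|\nabla h^\delta\circ T_j-\nabla h\|_2\le C\delta\|h\|_{H^2},\qquad
\bigg|\tilde\nu_jh^\delta-\int\tilde T_j\cdot\nabla h\,d\mu\bigg|\le C\delta^2\|h\|_{H^2}.
\]
With $G_j=2\tilde T_j-\Delta_j$ we deduce that
\[
\bigg|\int(\nabla f_j-G_j)\cdot\nabla h\,d\mu\bigg|\le CI^{1/2}\|h\|_{H^2}.
\]
Define $u_j$ by $\nabla u_j=PG_j$ and $\mu u_j=\mu f_j$, and take $h=L^{-1}(f_j-u_j)$. From \eqref{eq:elliptic} and \eqref{eq:Delta} we get
\begin{equation}\label{eq:split}
\|\nabla u_j\|_4\le C\beta,\qquad\|f_j-u_j\|_2\le CI^{1/2}.
\end{equation}

Given $y\in\Omega$, choose $x\in\cC$ with $x_1=y$. Then $\sum_jf_j(x_j)=Jc(x)$ and $D(x)\le2\omega(y)$, so \eqref{eq:fLip} yields $|\sum_jf_j(y)|\le C\omega(y)^2$. By Step 1 and \eqref{eq:split}, $\|\bar u\|_2\le CI^{1/2}$. We may therefore replace $u_j$ by $u_j-\bar u$, keeping \eqref{eq:split}, and assume that $\sum_ju_j=0$.

Set $q_j=f_j-u_j^\delta$. We have $\sum_ju_j^\delta=0$. By \eqref{eq:fLip}, \eqref{eq:split} and Lemma \ref{lem:smooth},
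\begin{equation}\label{eq:q}
\|q_j\circ T_j\|_2\le\|f_j\circ T_j-f_j\|_2+\|f_j-u_j\|_2+\|u_j-u_j^\delta\circ T_j\|_2\le C(\delta I^{1/4}+I^{1/2}+\delta\beta)\le CI^{1/2}.
\end{equation}
Let $\Lambda$ be the sum of the functions $\Lambda_1$ attached to $u_1,\dots,u_J$. Then $\|\Lambda\circ T_l\|_4\le C\beta$ for all $l$.

\medskip\noindent\emph{Step 4: a weighted energy inequality.}
The plan $\pi'=(T_1,\dots,T_J)_\#\mu$ has the same marginals as $\pi$. Hence the function
\[
\Psi(x)=\sum_j\omega_\kappa(x_j)^2q_j(x_j)
\]
has the same integral under both plans. Write $a=\omega_\kappa(x_1)$. Under either plan $D\le2a$ almost surely, so $|\omega_\kappa(x_j)^2-a^2|\le3\kappa aD$. Moreover, $\sum_jq_j(x_j)=\sum_jf_j(x_j)-\sum_j\{u_j^\delta(x_j)-u_j^\delta(x_1)\}$. It follows that
\[
\Big|\Psi-a^2\sum_jf_j(x_j)\Big|\le CaDR,\qquad R=a\sum_j\Lambda(x_j)+\kappa\sum_j|q_j(x_j)| .
\]
Now $\sum_jf_j(x_j)\le Jc(x)$, with equality $\pi$-almost surely. Therefore
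\begin{equation}\label{eq:cacc}
\frac12\int a^2D^2d\pi\le J\int a^2D^2d\pi'+C\int aDR\,d(\pi+\pi').
\end{equation}
We have $\omega_\kappa\circ T_1\le2\omega_\kappa$, and $D\le2\delta$ under $\pi'$. Step 1, the bound on $\Lambda$ and \eqref{eq:q} thus give
\[
\int a^2D^2d\pi'+\int R^2d(\pi+\pi')\le C_\kappa\beta^2I^{1/2}+C\kappa^2I .
\]
Young's inequality in \eqref{eq:cacc} now yields
\[
I\le\delta^4+4\int a^2D^2d\pi\le C_\kappa\beta^2I^{1/2}+C\kappa^2I .
\]
The constant $C$ does not depend on $\kappa$, because Steps 2 and 3 involve only $\omega_{1/2}$. We choose $\kappa$ with $C\kappa^2\le1/2$ and obtain $I\le C\beta^2I^{1/2}$. \hfill$\Box$

\bigskip\noindent\textbf{Proof of Theorem \ref{th:null}.}
We use the $\infty$-transportation bound of \cite[Theorem 1.1]{GTS}, valid for densities bounded above and below on a bounded connected Lipschitz domain. For $d\in\{2,3\}$ it gives a constant $C_1$ with the following property. Set
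\[
\delta=\delta_n=C_1(n^{-1}\log n)^{1/3}.
\]
On an event $\mathcal A_n$ of probability at least $1-Cn^{-2}$, each $\nu_{n,j}$ is the image of $\mu$ under a map $T_j$ with $|T_j-\id|\le\delta$. In particular, $b_n\le Cn\delta^2=o(\sqrt n)$.

Fix $j$, and write $\varepsilon_i=\varepsilon_{i,j}$ and $\nabla_i$ for the gradient in this variable. As a function of the observations, $S_n$ is a minimum of quadratic polynomials, indexed by the couplings of the labels $1,\dots,n$. It is therefore Lipschitz, and where it is differentiable its gradient is that of any minimizing polynomial. Thus $\nabla_iS_n=(2/J)\hat v_j(\varepsilon_i)$ almost surely, with $\hat v_j$ computed from an optimal plan $\pi$. By symmetry and Jensen's inequality,
\begin{equation}\label{eq:grad}
\E|\nabla_iS_n|^2\le Cb_n/n\le C\delta^2 .
\end{equation}

Let $\cF_i$ be generated by $\varepsilon_1,\dots,\varepsilon_i$ and the other $J-1$ samples. For a square integrable statistic $R$, consider the random sequence
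\[
a_i(R)=\big(\E[R\,e_k(\varepsilon_i)\mid\cF_{i-1}]\big)_{k\ge1}.
\]
Write $\|\cdot\|$ for the norm of $\ell^2$. The martingale decomposition of $R$ and Parseval's identity give
\begin{equation}\label{eq:mart}
\E\Var(R\mid\cF_0)=\sum_{i=1}^n\E\|a_i(R)\|^2 .
\end{equation}
Let $h_k=e_k/\lambda_k$. By \eqref{eq:elliptic}, $\|\sum_kt_kh_k\|_{H^2}\le C\|t\|$. Hence every bounded linear form $\ell$ on $H^2(\Omega)$ satisfies
\begin{equation}\label{eq:bessel}
\sum_k\ell(h_k)^2\le C\sup\{\ell(h)^2:\|h\|_{H^2}\le1\}.
\end{equation}
We approximate $a_i(S_n)$ in three stages.

First, the weak form of $Lh_k=e_k$ shows that the $k$th entry of $a_i(S_n)$ is $\E[\nabla_iS_n\cdot\nabla h_k(\varepsilon_i)\mid\cF_{i-1}]$. Put
\[
\Xi_i=\big(\nabla_iS_n\cdot\nabla h_k^\delta(\varepsilon_i)\big)_{k\ge1}.
\]
Apply \eqref{eq:bessel} to the forms $h\mapsto\E[\nabla_iS_n\cdot\nabla(h-h^\delta)(\varepsilon_i)\mid\cF_{i-1}]$ and $h\mapsto\nabla_iS_n\cdot\nabla h^\delta(\varepsilon_i)$. By Lemma \ref{lem:smooth}(i) and \eqref{eq:grad},
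\begin{equation}\label{eq:st1}
\E\big\|a_i(S_n)-\E[\Xi_i\mid\cF_{i-1}]\big\|^2\le C\delta^4,\qquad\E\|\Xi_i\|^2\le C\delta .
\end{equation}

Second, let $\Xi=n^{-1}\sum_i\Xi_i$. The vectors $\Xi_i-\Xi$ are exchangeable and sum to zero. Their pairwise inner products therefore have nonpositive expectation, and $\E\|\Xi_i-\Xi\|^2\le\E\|\Xi_1\|^2$. By symmetry of $S_n$, the variables $\Xi_i,\dots,\Xi_n$ have the same conditional mean given $\cF_{i-1}$. Hence
\begin{equation}\label{eq:st2}
\E\big\|\E[\Xi_i-\Xi\mid\cF_{i-1}]\big\|^2\le\E\bigg\|\frac1{n-i+1}\sum_{l=i}^n(\Xi_l-\Xi)\bigg\|^2\le\frac{C\delta}{n-i+1}.
\end{equation}

Third, the $k$th entry of $\Xi$ is $(2/J)\int v_j\cdot\nabla h_k^\delta(x_j)\,d\pi$. On $\mathcal A_n$, Theorem \ref{th:L4} bounds the left side of \eqref{eq:weak} by $C\delta^2\|h\|_{H^2}$. Outside $\mathcal A_n$, Lemma \ref{lem:smooth}(i) bounds it by $C\delta^{-1/2}\|h\|_{H^2}$. By \eqref{eq:bessel},
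\begin{equation}\label{eq:st3}
\E\big\|\Xi-(2/J)(\tilde\nu_{n,j}h_k^\delta)_k\big\|^2\le C(\delta^4+n^{-2}\delta^{-1})\le C\delta^4 .
\end{equation}

We now turn to $Q_{n,K}$. Expanding the squares in the variable $\varepsilon_i$ and using $\mu e_k=0$, we find
\[
a_i(Q_{n,K})=\frac2J\,\E\big[(\mathbf 1_{k\le K}\,\tilde\nu_{n,j}h_k)_k\mid\cF_{i-1}\big]+\frac{J-1}{nJ^2}\,a_i\bigg(\sum_{k\le K}\frac{e_k(\varepsilon_i)^2}{\lambda_k}\bigg).
\]
The last term has norm at most $C_K/n$. Also, $n\E(\tilde\nu_{n,j}h)^2\le\|h\|_2^2$ for every $h$. We combine these facts with \eqref{eq:mart} and \eqref{eq:st1}--\eqref{eq:st3}, and apply the Efron--Stein inequality to the $J$ independent samples. This gives
\[
\Var(S_n-Q_{n,K})\le C\Big(n\delta^4+\delta\log n+\sum_{k\ge1}\|h_k^\delta-\mathbf 1_{k\le K}h_k\|_2^2\Big)+\frac{C_K}n .
\]
Here $n\delta^4+\delta\log n\to0$. By Lemma \ref{lem:smooth}(i), the terms with $k\le K$ tend to zero, and those with $k>K$ are at most $C\lambda_k^{-2}$. This proves \eqref{eq:main}.

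For fixed $K$, the multivariate central limit theorem shows that $Q_{n,K}-\E Q_{n,K}$ converges in law to the $K$th partial sum of $\chi$. The variances converge too, since the $e_k$ are bounded. Letting $K\to\infty$ in \eqref{eq:main} gives the two claims on $S_n$.

For the last claim, take $J=2$ and replace $\nu_{n,2}$ by $\mu$, with $T_2=\id$. The proof applies without change to the only random sample, the couplings now being between its labels and $\mu$. In this case $S_n=nW_2^2(\nu_{n,1},\mu)/4$ and $Q_{n,K}=(n/4)\sum_{k\le K}(\nu_{n,1}e_k)^2/\lambda_k$. \hfill$\Box$

\subsection*{B. Proofs for Sections \ref{sec:4} and \ref{sec:5}}
\setcounter{equation}{0}
\renewcommand{\theequation}{B.\arabic{equation}}

From now on, constants may depend on the distributions and on the class of deformations.

\bigskip\noindent\textbf{Proof of Theorem \ref{th:clt}.}
The second claim follows from the first by the delta method for the minimum over a compact set; see \cite{Sha} or the proof of \cite[Theorem 4]{BGLL}. We prove the first.

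\medskip\noindent\emph{The case \eqref{hyp:compact}.}
Potentials for $c_\varphi$ on $\prod_j\cX_j$, whatever the marginals, have the form
\[
f_j=\{(J-1)J^{-2}|\cdot|^2-w_j\}\circ\varphi_j,
\]
where $w_j$ is convex on $\R^d$ with Lipschitz constant at most $C$. We normalize $f_1,\dots,f_{J-1}$ to vanish at fixed points. The potentials are then uniformly bounded and uniformly Lipschitz. Bounded Lipschitz convex functions on a cube have entropy $O(\epsilon^{-d/2})$ in the uniform norm \cite[Corollary 2.7.10]{VW}. So the class of all $j$th potentials has entropy at most $C\epsilon^{-d/2}+\log N(\epsilon/C,\cG_j)$. Its square root is integrable at zero, and the class is $\mu_j$-Donsker \cite[Theorem 2.5.6]{VW}.

Fix an optimal plan for $c_\varphi$ and the $\mu_j$. By compactness, every $y\in\cX_j$ is the $j$th coordinate of a point $x$ of its support. For any potentials of this problem, $y$ minimizes $c_\varphi-f_j$ in the $j$th variable. Hence
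\begin{equation}\label{eq:foc}
\nabla f_j(y)=\nabla_{x_j}c_\varphi(x)
\end{equation}
at each interior point $y$ where $f_j$ and $\varphi_j$ are differentiable, that is, Lebesgue almost everywhere. Since $\cX_j$ is convex, the normalized potentials $f^\varphi$ are unique.

If costs converge uniformly and marginals converge weakly, then uniform limits of potentials are potentials of the limit problem. By the Arzel\`a--Ascoli theorem and uniqueness, $\varphi\mapsto f^\varphi$ is continuous. Let $f_n^\varphi$ be any normalized potentials for the empirical marginals. The same argument and compactness of $\cG$ give $\sup_\varphi\|f_{n,j}^\varphi-f_j^\varphi\|_\infty\to0$ almost surely. By duality,
\[
\sum_j(\mu_{n,j}-\mu_j)f_j^\varphi\le U_n(\varphi)-U(\varphi)\le\sum_j(\mu_{n,j}-\mu_j)f_{n,j}^\varphi .
\]
By asymptotic equicontinuity, the two bounds differ by $o_P(n^{-1/2})$ uniformly in $\varphi$. The Donsker property now gives the claim.

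\medskip\noindent\emph{The case \eqref{hyp:line}.}
Write the observations as $F_j^{-1}$ applied to independent uniform variables, with empirical distribution functions $G_{n,j}$. The functions $a_j=\varphi_j\circ F_j^{-1}$ are nondecreasing. They are continuous because $\cX_j$ is an interval. For $k\ge0$, let $\alpha_k$ be the supremum of $|a_j(t)|$ over $j$, $\varphi$ and $t\in[2^{-k-1},1-2^{-k-1}]$. By monotonicity, $\alpha_k\le\sup_{j,\varphi}\{|a_j(t)|+|a_j(1-t)|\}$ for $t\le2^{-k-1}$. So \eqref{hyp:line} gives $\sum_k2^{-k/2}\alpha_k^2<\infty$. Since $2^{-\max(k,l)/2}=2^{-k/4}2^{-l/4}2^{-|k-l|/4}$, it follows that
\begin{equation}\label{eq:sum}
\sum_{k,l\ge0}2^{-\max(k,l)/2}\alpha_k\alpha_l<\infty .
\end{equation}

The quantile coupling is optimal. Thus $Z_n(\varphi)=\sqrt n\{U_n(\varphi)-U(\varphi)\}$ is a fixed linear combination of the terms $\Delta_n^{j,j'}(a_j,a_{j'})$, with $j=j'$ allowed, where
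\[
\Delta_n^{j,j'}(u,v)=\sqrt n\int_0^1\{(u\circ G_{n,j}^{-1})(v\circ G_{n,j'}^{-1})-uv\}.
\]
Let $u_s=\mathbf 1_{\{s\ge1/2\}}-\mathbf 1_{(0,s]}$, so that $a_j=a_j(1/2)+\int u_s\,da_j(s)$. For $k\ge1$ let
\[
I_k=\{s:2^{-k-1}<\min(s,1-s)\le2^{-k}\},\qquad\mathcal K_k=\{u_s:s\in I_k\},
\]
and let $\mathcal K_0=\{1\}$. The measure $da_j$ gives $I_k$ mass at most $2\alpha_k$. We claim that
\begin{equation}\label{eq:block}
\E\sup_{u\in\mathcal K_k,\,v\in\mathcal K_l}|\Delta_n^{j,j'}(u,v)|\le C2^{-\max(k,l)/2}.
\end{equation}
By symmetry and reflection, we may take $k\ge\max(l,1)$ and $u=-\mathbf 1_{(0,s]}$ with $s\le2^{-k}$. By linearity, we may take $v=1$ or $v=\mathbf 1_{(0,t]}$ with $t\in I_l$. In the first case $n^{-1/2}|\Delta_n^{j,j'}(u,v)|=|G_{n,j}(s)-s|$. In the second it equals
\[
|G_{n,j}(s)\wedge G_{n,j'}(t)-s\wedge t|\le|G_{n,j}(s)-s|+\frac st\,|G_{n,j'}(t)-t| .
\]
Doob's inequality gives $\E\sup_{s\in I_k}\sqrt n|G_{n,j}(s)-s|\le C2^{-k/2}$. Since $s/t\le2^{l+1-k}$, we obtain \eqref{eq:block}.

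Now project the uniform variables onto $[2^{-M},1-2^{-M}]$, and let $Z_n^M$ be the process $Z_n$ for the resulting samples and laws. This removes from $da_j$ the sets $I_k$ with $k\ge M$. By bilinearity, \eqref{eq:sum} and \eqref{eq:block},
\[
\lim_{M\to\infty}\sup_n\E\sup_\varphi|Z_n(\varphi)-Z_n^M(\varphi)|=0 .
\]
For large $M$, the new laws have as supports the nondegenerate intervals $[F_j^{-1}(2^{-M}),F_j^{-1}(1-2^{-M})]$. On these intervals $\cG_j$ has entropy $O(1/\epsilon)$, so the first case gives $Z_n^M\rightsquigarrow Z^M$.

By \eqref{eq:foc} for the quantile coupling, the potentials have derivatives $(2/J)\{\varphi_j-F_B^{-1}(\varphi)\circ F_j\}\varphi_j'$. After an integration by parts and a change of sign of the bridges, $Z^M$ is thus given by \eqref{eq:Z} with the integrals restricted to these intervals. Finally, $\E\sup_{I_k}|B_j|\le C2^{-k/2}$, so
\[
\E\sup_\varphi|Z(\varphi)-Z^M(\varphi)|\le C\sum_{k\ge M}2^{-k/2}\alpha_k^2\to0 .
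\]
Hence $Z$ is well defined and continuous, and $Z_n\rightsquigarrow Z$. \hfill$\Box$

\bigskip
For Theorem \ref{th:param} we factor a small deformation into a map that preserves $\mu$ and a gradient map. The field $\zeta_j=\xi_j-\nabla g_j$ is Lipschitz, and we extend it to a bounded Lipschitz field on $\R^d$. For $s\in\R^p$, let $\Phi_{j,s}$ be the flow of $\zeta_js$ at time one. For smooth $h$,
\[
\frac d{d\tau}\int h\circ\Phi_{j,\tau s}\,d\mu=\int\zeta_js\cdot\nabla(h\circ\Phi_{j,\tau s})\,d\mu=0,
\]
because $\zeta_js$ is orthogonal to gradients. So the homeomorphism $\Phi_{j,s}$ preserves $\mu$, and hence also its support $\Ob$.

\begin{lem}\label{lem:shift}
Let $\nu_j$ be probabilities on $\Ob$ and let $\nu_j^s=(\Phi_{j,s})_\#\nu_j$. Let $\phi$ be either $(\psi_j(\theta^*+s,\cdot))_j$ or $(\id+\xi_js)_j$. Then, for $|s|\le1/C$,
\[
\bigg|V^2(\phi_\#\nu)-V^2(\nu^s)-\frac1J\sum_j\nu_j^s\big(2s^\top\tilde g_j+|\nabla\tilde g_j\,s|^2\big)\bigg|\le C|s|\{V^2(\nu)+|s|^2\}.
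\]
\end{lem}

\noindent\textit{Proof.}
Let $h_j=s^\top g_j$. Its gradient is bounded and Lipschitz with constant $C|s|$. For $x\in\Ob^J$ put $x_j'=x_j+\nabla h_j(x_j)$. In the notation of the proof of Theorem \ref{th:L4},
\[
v_j(x')=v_j(x)+\nabla\tilde h_j(\bar x)+O(|s|D).
\]
Since $\sum_j\tilde h_j=0$, Taylor's formula at $\bar x$ gives $\sum_jv_j\cdot\nabla\tilde h_j(\bar x)=\sum_j\tilde h_j(x_j)+O(|s|D^2)$. Also $|\nabla\tilde h_j(\bar x)|^2=|\nabla\tilde h_j(x_j)|^2+O(|s|^2D)$. Hence
\[
\Big|c(x')-c(x)-\frac1J\sum_j(2\tilde h_j+|\nabla\tilde h_j|^2)(x_j)\Big|\le C|s|\{c(x)+|s|^2\}.
\]
The integral of the sum depends only on the marginals. We minimize over $\Pi(\nu^s)$ and use $V(\nu^s)\le V(\nu)+C|s|$. This proves the bound with $\phi_j$ replaced by $(\id+\nabla h_j)\circ\Phi_{j,s}$.

Since $\Phi_{j,s}=\id+\zeta_js+O(|s|^2)$, the latter map differs from $\phi_j$ by $O(|s|^2)$, uniformly on $\Ob$. By \eqref{eq:lip}, the replacement changes $V^2$ by at most $C|s|^2\{V(\nu)+|s|\}$, which is within the stated error. \hfill$\Box$

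\bigskip\noindent\textbf{Proof of Theorem \ref{th:param}.}
Put $\hat t=\sqrt n(\hat\theta_n-\theta^*)$. We start with a crude bound. Lemma \ref{lem:shift} with $\nu_j=\mu$ gives $U(\theta^*+s)=s^\top\Sigma s+O(|s|^3)$. By \eqref{hyp:param}, \eqref{hyp:g} and compactness, $U(\theta)\ge|\theta-\theta^*|^2/C$ on $\Theta$. On $\mathcal A_n$, \eqref{eq:lip} gives $\sup_\Theta|U_n^{1/2}-U^{1/2}|\le C\delta_n$. So, for large $n$,
\begin{equation}\label{eq:crude}
|\hat t|\le C\sqrt n\,\delta_n\le n^{1/5}/4\quad\text{on }\mathcal A_n .
\end{equation}

Next we expand the criterion. For $t\in\R^p$ and $s=t/\sqrt n$, let $M_n(t)$ be $n$ times the squared variation of the measures $(\id+\xi_js)_\#\nu_{n,j}$. Put
\[
Y_n=\frac{\sqrt n}J\sum_j\nu_{n,j}\tilde g_j,\qquad\Sigma_n=\frac1J\sum_j\nu_{n,j}\{(\nabla\tilde g_j)^\top\nabla\tilde g_j\},
\]
and
\[
R_n(t)=M_n(t)-S_n-2t^\top Y_n-t^\top\Sigma t .
\]
Note that $\E Y_n=0$. A superscript $s$ marks a statistic computed from the points $\Phi_{j,s}(\varepsilon_{i,j})$, which are again iid with law $\mu$. Let $\epsilon_n=C(n^{-1/2}S_n+n^{-1/10})$, so that $\E\epsilon_n\to0$. By Lemma \ref{lem:shift}, for all $|t|\le n^{1/5}$,
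\begin{equation}\label{eq:exp}
|M_n(t)-S_n^s-2t^\top Y_n^s-t^\top\Sigma_n^st|\le|t|\epsilon_n,\qquad|nU_n(\theta^*+s)-M_n(t)|\le|t|\epsilon_n .
\end{equation}
The variables $S_n^s$ and $S_n$ have the same law, and their variance is bounded by Theorem \ref{th:null}. Moreover, $\E|Y_n^s|\le C$ and $\E|\Sigma_n^s-\Sigma|\le Cn^{-1/2}$. Hence
\begin{equation}\label{eq:R}
\E|R_n(t)|\le C(1+|t|),\qquad|t|\le n^{1/5}.
\end{equation}

Now fix $t$. For continuous $h$, the variable $\sqrt n(\nu_{n,j}^s-\nu_{n,j})h$ is centered, with variance $\|h\circ\Phi_{j,s}-h\|_2^2\to0$. Thus $Y_n^s-Y_n$ and $Q_{n,K}^s-Q_{n,K}$ tend to zero in probability. Since $S_n^s-Q_{n,K}^s$ and $S_n-Q_{n,K}$ have the same law, \eqref{eq:main} with $K\to\infty$ gives $S_n^s-S_n\to0$ in probability. By \eqref{eq:exp}, $R_n(t)\to0$ in probability.

To make this uniform in $t$, observe that $M_n$ is a minimum of quadratic polynomials in $t$ whose quadratic parts are at most $C_0|t|^2$, with $C_0$ deterministic. So $R_n(t)-C_0|t|^2$ is concave. For concave random functions, pointwise convergence in probability implies uniform convergence on compact sets \cite{Pol}. Hence
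\begin{equation}\label{eq:unif}
\sup_{|t|\le r}|R_n(t)|\to0\quad\text{in probability, for every }r .
\end{equation}

We now show that $\hat t=O_P(1)$. Let $\sigma>0$ be the least eigenvalue of $\Sigma$. Fix $\tau>0$ with $p\tau^2\le1$ and $C_0p\tau^2\le\sigma/8$. For $1\le r\le n^{1/5}/2$, consider the cubes of a grid of mesh $\tau r$ that meet $\{|t|\le r\}$. Let $H_{n,r}$ be the maximum of $|R_n|$ over their vertices. The number of vertices is bounded, so $\E H_{n,r}\le Cr$ by \eqref{eq:R}. Writing $t$ as a convex combination of the vertices of its cube, we get from concavity that
\[
R_n(t)\ge-H_{n,r}-C_0p\tau^2r^2,\qquad|t|\le r .
\]
We have $nU_n(\hat\theta_n)\le nU_n(\theta^*)=S_n$. By \eqref{eq:exp}, the event $\{r/2<|\hat t|\le r\}$ therefore implies
\[
\sigma r^2/8\le2r|Y_n|+r\epsilon_n+H_{n,r}.
\]
By Markov's inequality its probability is at most $C/r$. Summing over dyadic $r$ and using \eqref{eq:crude}, we obtain $\hat t=O_P(1)$.

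By \eqref{eq:exp} and \eqref{eq:unif}, $nU_n(\theta^*+t/\sqrt n)=S_n+2t^\top Y_n+t^\top\Sigma t+o_P(1)$ uniformly on compact sets. Comparing the values at $\hat t$ and at $-\Sigma^{-1}Y_n$, we conclude that
\begin{equation}\label{eq:final}
\hat t=-\Sigma^{-1}Y_n+o_P(1),\qquad nA_n(\Theta)=S_n-Y_n^\top\Sigma^{-1}Y_n+o_P(1).
\end{equation}
Finally, \eqref{eq:main} and the multivariate central limit theorem give $(S_n-b_n,Y_n)\rightsquigarrow(\chi,Y)$. \hfill$\Box$

\bigskip\noindent\textbf{Proof of Corollary \ref{cor:test}.}
Assume first that the model holds. By Theorem \ref{th:param}, the map $\psi_j(\hat\theta_n,\cdot)-\id$ has Lipschitz constant $O_P(n^{-1/2})$ on $\Ob$. Applying $\psi_j(\hat\theta_n,\cdot)$ to all the arguments of $c$ thus multiplies $c$ by $1+O_P(n^{-1/2})$, uniformly. Since $b_N=o(\sqrt N)$, the variable $N(V^{(j)})^2$ differs by $o_P(1)$ from the statistic $S_N$ of the $J$ blocks of errors in sample $j$.

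Apply \eqref{eq:final} to each $A^{(l)}$, and \eqref{eq:main} to each of the $2J$ statistics of type $S_N$. The centerings $b_N$ cancel. Hence $\cT_n\rightsquigarrow\cT$, where $\cT$ is a constant plus an element of the second Wiener chaos of $J^2$ independent bridges $\G_{j,l}$, one for each block.

The terms of type $Y^\top\Sigma^{-1}Y$ contribute a quadratic form of finite rank to $\cT$. For each $k$, the terms of type $\chi$ contribute the nonzero form
\[
\frac1{J^3\lambda_k}\bigg[\sum_j\Big\{\sum_l\G_{j,l}(e_k)\Big\}^2-\sum_l\Big\{\sum_j\G_{j,l}(e_k)\Big\}^2\bigg].
\]
The total form therefore has infinite rank and is nonzero. After diagonalization, $\cT$ is a constant plus a nontrivial weighted sum of independent centered $\chi_1^2$ variables. Its distribution function $F$ is thus continuous.

The $\lfloor n/m_n\rfloor$ subsample statistics are iid, their number tends to infinity, and their law converges to that of $\cT$. So their empirical distribution function converges uniformly to $F$ in probability. Hence $F\{\hat c_n(1-\alpha)\}\to1-\alpha$ in probability, and the first claim follows.

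Under the alternative, uniform continuity gives $\sup_\theta W_2(\varphi_{j,\theta\#}\mu_{n,j},\varphi_{j,\theta\#}\mu_j)\to0$ in probability, and the same holds for each block. By \eqref{eq:lip}, $A^{(l)}\to A(\Theta)$ and $V^{(j)}\to0$. Therefore $\cT_n/n$ and $\hat c_n(1-\alpha)/m_n$ both tend to $A(\Theta)/J>0$ in probability. Since $m_n/n\to0$, the rejection probability tends to $1$. \hfill$\Box$

\end{document}
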